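\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp theory for HNLS on $\R\times\T$]{Sharp well-posedness and scattering for hyperbolic nonlinear Schr\"odinger equations on $\R\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hyperbolic nonlinear Schr\"odinger equation on $\R\times\T$ with nonlinearity $\pm|u|^\alpha u$, for real $\alpha\ge2$. We replace the Sobolev space $H^s$ by the domain $\HH^s$ of $\jb{\Box}^{s/2}$, which contains $H^s$ and is contained in no Sobolev space of positive order. We prove local well-posedness in $\HH^s$ at the critical index for all $\alpha\ge2$, and small data scattering for all $\alpha\ge4$. For both signs, we show that the index and the condition $\alpha\geq4$ are sharp, and that the space is the largest possible among those given by a weight that is monotone in the null frequencies. The main tool is an inhomogeneous Strichartz estimate that converts regularity in time into regularity with respect to $\Box$.
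\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\M=\R\times\T$ with $\T=\R/2\pi\Z$, and let $\Box=\partial_x^2-\partial_y^2$. This paper concerns the hyperbolic nonlinear Schr\"odinger equation (HNLS)
\begin{equation}\label{eq}
\begin{cases}
i\partial_tu+\Box u=\NN(u):=\pm|u|^\alpha u,\\
u|_{t=0}=u_0,
\end{cases}
\qquad (t,x,y)\in\R\times\M,
\end{equation}
where $\alpha\ge2$ is real. The equation describes envelopes of deep water waves and of certain optical pulses; see \cite{GS,SW}. Its energy has no sign, so the Cauchy theory rests on dispersive estimates. The critical Sobolev index is
\[
s_c:=1-\frac2\alpha .
\]

On $\R^2$ the free flow decays as in the elliptic case, and the small data theory in $H^{s_c}$ is classical. On $\M$, Ba\c{s}ako\u{g}lu, Sun, Tzvetkov and Wang \cite[Theorem 1.1]{BSTW} treated the powers $\alpha=2k$ with $k$ an integer. For $k\ge2$ they proved local well-posedness in $H^{s_c}$ and scattering for data that are small in $H^{s_c}$. For $k=1$ they proved local well-posedness in $H^s$, $s>0$. Deng, Fan and Zhao \cite{DFZ} then reached $L^2$ for $k=1$, globally in time for small data.

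These results measure regularity by the Laplacian, which plays no role in \eqref{eq}. We measure it by $\Box$ instead. For $s\ge0$, let $\HH^s$ be the space with norm
\[
\|f\|_{\HH^s}^2:=\sum_{n\in\Z}\int_\R\jb{\xi^2-n^2}^s|\widehat f(\xi,n)|^2\,d\xi,\qquad \jb{a}=(1+a^2)^{1/2}.
\]
Then $H^s\subset\HH^s$, and $\HH^1$ is the form domain of $\Box$. The homogeneous version of this norm on $\R^2$, and its Sobolev inequality, appear in the work of Dodson, Marzuola, Pausader and Spirn \cite{DMPS}.

A \emph{solution} on a compact interval $J$ is a function in $C(J;L^2)\cap L^{2\alpha}(J\times\M)$ that satisfies Duhamel's formula. A global solution is a solution on every compact interval. It \emph{scatters} in a space $E$ if it is continuous with values in $E$ and $e^{-it\Box}u(t)$ converges in $E$ as $t\to\pm\infty$. All results hold for both signs in \eqref{eq}.

\begin{theorem}\label{main}
Let $\alpha\ge2$ be real and $s_c\le s\le1$.
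\begin{enumerate}
\item[(i)] \textup{(Local well-posedness)} Every point of $\HH^s$ has a neighborhood $\mathcal U$ and a time $T>0$ such that \eqref{eq} has a unique solution on $[-T,T]$ for each $u_0\in\mathcal U$. The map $u_0\mapsto u$ is Lipschitz from $\mathcal U$ to $C([-T,T];\HH^s)$.
\item[(ii)] \textup{(Small data global well-posedness)} Let $\alpha\ge4$. There is $\epsilon=\epsilon(\alpha)>0$ such that, if $u_0\in\HH^s$ and $\|u_0\|_{\HH^{s_c}}\le\epsilon$, then the solution is global, satisfies $\sup_t\|u(t)\|_{\HH^s}\lesssim\|u_0\|_{\HH^s}$, and scatters in $\HH^s$.
\item[(iii)] \textup{(Sobolev regularity)} Parts \textup{(i)} and \textup{(ii)} also hold with $H^s$ in place of $\HH^s$. Smallness is still required only in $\HH^{s_c}$.
\end{enumerate}
\end{theorem}

The second theorem shows that the index, the range of powers and the weight are optimal.

\begin{theorem}\label{sharp}
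Let $\alpha\ge2$.
\begin{enumerate}
\item[(i)] \textup{(The index)} Let $0<s<s_c$. For every $\epsilon>0$ there are $u_0\in C_c^\infty(\M)$ and $t\in(0,\epsilon)$ with $\|u_0\|_{H^s}<\epsilon$ and $\|u(t)\|_{\HH^s}>1/\epsilon$.
\item[(ii)] \textup{(The power)} Let $\alpha<4$ and $0<s\le1$. For every $\epsilon>0$ there are $u_0\in C_c^\infty(\M)$ and $t>0$ with $\|u_0\|_{\HH^s}<\epsilon$ and $\|u(t)\|_{\HH^s}>1/\epsilon$. If also $s\ge s_c$, the data whose solutions scatter in $\HH^s$ form a meagre subset of $\HH^s$.
\item[(iii)] \textup{(The weight)} Let $W:[0,\infty)^2\to[1,\infty)$ be nondecreasing in each variable, and put $\|f\|_{H_W}=\|W(|\xi+n|,|\xi-n|)\widehat f\|_{L^2}$. Consider the estimate
\begin{equation}\label{lip}
\|u(t)-v(t)\|_{L^2}\le L\|u(0)-v(0)\|_{L^2}
\end{equation}
for all $t\le T$ and all solutions $u,v$ on $[0,t]$ whose data have $H_W$ norm at most $\epsilon$. It holds for some $\epsilon,T,L>0$ if and only if $W(a,b)\gtrsim\jb{ab}^{s_c/2}$, that is, $H_W\subset\HH^{s_c}$.
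\end{enumerate}
\end{theorem}

Thus, for $0<s\le1$, the problem is locally well-posed in $\HH^s$ exactly when $s\ge s_c$. In that range, all small data scatter exactly when $\alpha\ge4$. Both $H^s$ and $\HH^s$ are of the form $H_W$.

\begin{remark}
For $\alpha=2k$, Theorem \ref{main}(iii) contains the critical results of \cite{BSTW}, and the new space is much larger. The Fourier transform of $\one_{\{|x|+|y|\le1\}}$ is $O(\jb{\xi+n}^{-1}\jb{\xi-n}^{-1})$. This function therefore lies in $\HH^s$ for every $s<1$, and its small multiples scatter for every $\alpha\ge4$. It does not lie in $H^{1/2}$, so \cite{BSTW} covers it for no $k\ge2$. Next, let $0\ne\widehat g\in C_c^\infty(-1,1)$ and
\[
f_N(x,y)=N^{-1}g(x/N)\sum_{N\le n<2N}e^{in(x+y)} .
\]
Then $\|f_N\|_{\HH^s}\sim1$ for every $s$, while $\|f_N\|_{H^\sigma}\sim N^\sigma$. Hence $\HH^s\not\subset H^\sigma$ for all $\sigma>0$.
\end{remark}

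\begin{remark}\label{noalg}
The functions $f_N$ are uniformly bounded, but Plancherel's theorem gives
\[
\|f_N(x,y)f_N(x,-y)\|_{\HH^s}\sim N^{s-1/2}.
\]
So $\HH^s\cap L^\infty$ is not an algebra when $s>1/2$, which includes $s=s_c$ for $\alpha>4$. The reason is that the two families of null curves on a cylinder cross repeatedly. Theorem \ref{main} therefore cannot be proved by the usual fractional Leibniz rule.
\end{remark}

\begin{remark}
We do not decide whether small solutions exist for all time when $2<\alpha<4$. Theorem \ref{sharp}(ii) only shows that they need not stay small or scatter. Theorem \ref{sharp}(iii) concerns monotone weights only. The spaces $H_x^{1/2-1/k}H_y^{1/2+\varepsilon}$, to which the method of \cite{TV} applies (see \cite[Remark 1.2]{BSTW}), are not of this type and are not comparable with $\HH^{s_c}$.
\end{remark}

For the elliptic equation in $H^{s_c}$, non-algebraic powers were treated on tori by Lee \cite{Lee} and by Kwak and Kwon \cite{KK}. Luo \cite{Luo} proved small data scattering on $\R^m\times\T^n$ for $\alpha>4/m$ and $s_c<1+\alpha$. The global space-time norms that we use were introduced by Hani and Pausader \cite{HP} and studied by Barron \cite{B}. They are
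\[
\|u\|_{\ell^qL^p}:=\Big(\sum_{\gamma\in\Z}\|u\|_{L^p([\gamma,\gamma+1]\times\M)}^q\Big)^{1/q}.
\]
Our first tool is the following Strichartz estimate.

\begin{proposition}\label{str}
Let $4\le p<\infty$ and $q=\frac{4p}{p-2}$. Then
\[
\|e^{it\Box}f\|_{\ell^qL^p}\lesssim\|f\|_{\HH^{1-4/p}} .
\]
\end{proposition}

For $p>4$, the version with $H^{1-4/p}$ on the right comes from \cite{BSTW}. The case $p=4$ is proved on a unit time interval in \cite{DFZ}, where the global form is proposed. Its elliptic counterparts are due to Takaoka and Tzvetkov \cite{TT} and to Barron, Christ and Pausader \cite{BCP}. We include a proof of this endpoint because we need it.

To avoid the obstruction in Remark \ref{noalg}, we never apply $\jb{\Box}^{s/2}$ to the nonlinearity. We take finite differences in time, which $\NN$ respects pointwise. Proposition \ref{inhom} then recovers from these differences both the $\HH^s$ norm and the critical space-time norm of the Duhamel term. The idea of trading space derivatives for time derivatives goes back to Kato \cite{Kato}. Fractional versions on $\R^d$ are due to Pecher \cite{Pecher} and to Nakamura and Wada \cite{NW}. Theorem \ref{sharp} uses the small dispersion method of Christ, Colliander and Tao \cite{CCT}, adapted to rectangles with null sides.

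\subsection{Outline of the paper}
Section \ref{prelim} sets up the Littlewood--Paley theory in the null directions and the function spaces. Section \ref{global} proves Proposition \ref{str}, and Section \ref{duhamel} treats the Duhamel operator. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{proofmain} and \ref{proofsharp}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\M)$, and $L^p(J)$ for $L^p(J\times\M)$. The set $\R\times\Z$ carries the product of Lebesgue measure and counting measure. The operator with symbol $m$ is $m(D)$, and $P_E=\one_E(D)$. With $\lambda(\xi,n)=\xi^2-n^2$, the symbol of $e^{it\Box}$ is $e^{-it\lambda}$. We put
\[
\DD=\{1,\tfrac12,\tfrac14,\dots\},\qquad \delta_hu(t)=u(t+h)-u(t).
\]
Sums over $h$ and $h'$ run over $\DD$. Implicit constants may depend on $\alpha$, $p$ and $s$. They are uniform for $s$ in a compact subset of $(0,1]$. For $0<s\le1$ we have $1+\sum_hh^{-s}|e^{-ih\lambda}-1|^2\sim\jb\lambda^s$, and hence
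\begin{equation}\label{diffnorm}
\|f\|_{\HH^s}^2\sim\|f\|_2^2+\sum_hh^{-s}\|(e^{ih\Box}-1)f\|_2^2 .
\end{equation}

\subsection{Littlewood--Paley and Sobolev inequalities}
For $A,B\in2^\Z$, define the \emph{dyadic rectangle}
\[
R=R_{A,B}=\{(\xi,n):A\le|\xi+n|<2A,\ B\le|\xi-n|<2B\},\qquad \mu_R=\jb{AB}.
\]
These sets partition $\R\times\Z$ up to a null set. On $R$ we have $AB\le|\lambda|<4AB$. Counting the possible values of $n$ gives
\begin{equation}\label{measure}
|R|\lesssim\min(A,B)\,(1+\max(A,B))\lesssim\mu_R .
\end{equation}

\begin{lemma}\label{LP}
Let $2\le p<\infty$, and let $(E_j)$ be a partition of $\R\times\Z$ into unions of dyadic rectangles, up to a null set. For $f\in L^2(\M)$,
\[
\|f\|_p\lesssim\Big(\sum_j\|P_{E_j}f\|_p^2\Big)^{1/2}\qquad\text{and}\qquad\|f\|_p\lesssim\|f\|_{\HH^{1-2/p}} .
\]
\end{lemma}

\begin{proof}
Let $m$ be a function on $\R^2$ that is constant, equal to $1$ or $-1$, on each set $\{A\le|\xi+\eta|<2A,\ B\le|\xi-\eta|<2B\}$. By the Marcinkiewicz theorem \cite[Chapter IV]{Stein} in the coordinates $\xi\pm\eta$, it is a multiplier on $L^p(\R^2)$ of norm at most $C_p$. So are its mollifications. A continuous multiplier on $L^p(\R^2)$ restricts to a multiplier on $L^p(\M)$ with no larger norm \cite{dL,Saeki}. Since $m$ is continuous at almost every point of $\R\times\Z$, it follows that $m(D)$ is bounded on $L^p(\M)$.

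As $m^2=1$, we get $\|f\|_p\le C_p\|m(D)f\|_p$. Choose the signs independently at random, one for each $E_j$. The inequalities of Khintchine and Minkowski give the first estimate. The second follows, because \eqref{measure} implies $\|P_Rf\|_p\lesssim\mu_R^{1/2-1/p}\|P_Rf\|_2$.
\end{proof}

\subsection{Function spaces}
Put
\[
S=\ell^8L^4,\qquad S'=\ell^{8/7}L^{4/3},\qquad Z=\ell^rL^{2\alpha},\quad r=\frac{4\alpha}{\alpha-1}.
\]
A time translation changes these norms by at most a factor $2$. For $0<s\le1$, define the Banach spaces $X^s$ and $N^s$ by
\[
\|u\|_{X^s}^2=\|u\|_S^2+\sum_hh^{-s}\|\delta_hu\|_S^2,\qquad
\|F\|_{N^s}^2=\|F\|_{S'}^2+\sum_hh^{-s}\|\delta_hF\|_{S'}^2 .
\]
We set $X^0=S$ and $N^0=S'$. These two are needed only for $\alpha=2$, in which case $Z=S$.

\section{Global Strichartz estimates}\label{global}

We begin with the endpoint. As in \cite{DFZ}, we split the resonant set and pair the four factors differently on each piece.

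\begin{proposition}\label{endpoint}
We have $\|e^{it\Box}f\|_S\lesssim\|f\|_2$.
\end{proposition}

\begin{proof}
By density, assume that $\widehat f$ is smooth and compactly supported and that $\|f\|_2=1$. Write $u=e^{it\Box}f=\sum_nu_n(t,x)e^{iny}$. Fix a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[0,1]$ and $\widehat\chi$ supported in $[-1,1]$. We must bound the $\ell^2$ norm of
\[
J_\gamma=\int\chi(t-\gamma)\|u(t)\|_4^4\,dt
=2\pi\sum_{n,m,l}\iint\chi(t-\gamma)\,u_n\overline{u_{n+m}}\,u_{n+m+l}\overline{u_{n+l}}\,dx\,dt .
\]

The terms with $ml=0$ contribute at most $C\int\chi(t-\gamma)G(t)\,dt$, where $G=\int(\sum_n|u_n|^2)^2dx$. Up to a phase, each $u_n$ solves the free Schr\"odinger equation on $\R$. Minkowski's inequality and the Strichartz estimate $\|e^{it\partial_x^2}g\|_{L^8_tL^4_x}\lesssim\|g\|_{L^2}$ give
\[
\|G\|_{L^2_t}\le\Big(\sum_n\|u_n\|_{L^8_tL^4_x}^2\Big)^2\lesssim1 .
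\]
So this contribution is bounded in $\ell^2$.

Let $J'_\gamma$ be the sum of the terms with $ml\ne0$. Put
\[
\zeta_1=\zeta,\quad\zeta_2=\zeta+(a,m),\quad\zeta_3=\zeta+(a+b,m+l),\quad\zeta_4=\zeta+(b,l),\quad\tau=ab-ml .
\]
Then $\lambda(\zeta_1)-\lambda(\zeta_2)+\lambda(\zeta_3)-\lambda(\zeta_4)=2\tau$. For a finite sequence $(c_\gamma)$ of unit $\ell^2$ norm, we obtain
\begin{equation}\label{quad}
\Big|\sum_\gamma c_\gamma J'_\gamma\Big|\lesssim\sum_{ml\ne0}\int\psi(ab-ml)\prod_{j=1}^4|\widehat f(\zeta_j)|\,d\zeta\,da\,db,
\end{equation}
where $\psi(\tau)=|\widehat\chi(2\tau)\sum_\gamma c_\gamma e^{-2i\gamma\tau}|$. This function is supported in $|\tau|\le1/2$, and $\|\psi\|_{L^1}\lesssim1$ by Parseval's identity.

On the support of the integrand, $|ab|\ge|ml|/2$. Hence $|l|\le2|a|$ or $|m|\le2|b|$. The two cases are exchanged by $(a,m)\leftrightarrow(b,l)$, so we consider the first. Bound the product by $|\widehat f(\zeta_1)\widehat f(\zeta_2)|^2+|\widehat f(\zeta_4)\widehat f(\zeta_3)|^2$. Both terms give the same integral, as one sees by translating $\zeta$. For fixed $\zeta$, $m$ and $a\neq 0$,
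\[
\sum_{0<|l|\le2|a|}\int\psi(ab-ml)\,db\le4|a|\cdot\frac{\|\psi\|_{L^1}}{|a|}\lesssim1 .
\]
The remaining integral of $|\widehat f(\zeta)\widehat f(\zeta+(a,m))|^2$ is a constant. Thus \eqref{quad} is $O(1)$.
\end{proof}

The next estimate is uniform in the shape of the rectangle.

\begin{lemma}\label{infty}
For every dyadic rectangle $R$, we have $\|e^{it\Box}P_Rf\|_{\ell^4L^\infty}\lesssim\mu_R^{1/2}\|P_Rf\|_2$.
\end{lemma}

\begin{proof}
After a reflection in $y$, we may assume that $B\le A$. Then $(1+A)B\lesssim\mu_R$ and $1+B\lesssim\mu_R$. The symbol $m=\one_{|n|\le2A}\,e^{-(\xi-n)^2/B^2}$ is bounded below on $R$, so it suffices to estimate $e^{it\Box}m(D)^{1/2}$. Substituting $\xi=n+\eta$, we find that the kernel of $e^{it\Box}m(D)$ is
\[
\mathcal K(t,x,y)=c\sum_{|n|\le2A}e^{in(x+y)}k_t(x-2tn),\qquad k_t(x)=\int_\R e^{ix\eta-(B^{-2}+it)\eta^2}d\eta .
\]
Here
\[
|k_t(x)|=\sqrt\pi\,(B^{-4}+t^2)^{-1/4}\exp\Big(-\frac{B^{-2}x^2}{4(B^{-4}+t^2)}\Big).
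\]
Hence $\|k_t\|_{L^\infty}\lesssim\min(B,|t|^{-1/2})$ and $\|k_t\|_{L^1}\lesssim1+B|t|^{1/2}$. For all $t$ we get $|\mathcal K|\lesssim(1+A)B$. Since $|k_t|$ decreases with $|x|$, for $|t|\ge1$ we also get
\[
|\mathcal K|\lesssim\|k_t\|_{L^\infty}+|t|^{-1}\|k_t\|_{L^1}\lesssim(1+B)|t|^{-1/2}.
\]
Thus $|\mathcal K|\lesssim\mu_R\jb t^{-1/2}$. Convolution with $\jb\gamma^{-1/2}$ maps $\ell^{4/3}$ to $\ell^4$, by the discrete Hardy--Littlewood--Sobolev inequality. So convolution with $\mathcal K$ maps $\ell^{4/3}L^1$ to $\ell^4L^\infty$ with norm $O(\mu_R)$. The $TT^*$ argument finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{str}]
H\"older's inequality gives $\|u\|_{\ell^qL^p}\le\|u\|_S^{4/p}\|u\|_{\ell^4L^\infty}^{1-4/p}$. Therefore
\[
\|e^{it\Box}P_Rf\|_{\ell^qL^p}\lesssim\mu_R^{1/2-2/p}\|P_Rf\|_2 .
\]
Apply Lemma \ref{LP} at each time, and then Minkowski's inequality, using $p,q\ge2$.
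\end{proof}

Taking $p=2\alpha$, and using \eqref{diffnorm} with Proposition \ref{endpoint}, we obtain
\begin{equation}\label{free}
\|e^{it\Box}f\|_Z\lesssim\|f\|_{\HH^{s_c}},\qquad\|e^{it\Box}f\|_{X^s}\lesssim\|f\|_{\HH^s}\quad(0\le s\le1).
\end{equation}

\section{Inhomogeneous Strichartz estimates}\label{duhamel}

For $F\in S'$, define
\[
\D F(t)=\int_{-\infty}^te^{i(t-t')\Box}F(t')\,dt'.
\]
The integral is understood through the dual form of Proposition \ref{endpoint}. For every interval $J$ this reads
\begin{equation}\label{dual}
\Big\|\int_Je^{-it\Box}F(t)\,dt\Big\|_2\lesssim\|\one_JF\|_{S'} .
\end{equation}
In particular, $e^{-it\Box}\D F(t)$ is continuous in $L^2$ and converges in $L^2$ as $t\to+\infty$.

\begin{lemma}\label{retarded}
If $|m|\le\jb\lambda^{-s_c/2}$, then
\[
\|\D F\|_{L^\infty_t L^2}+\|\D F\|_S+\|m(D)\D F\|_Z\lesssim\|F\|_{S'} .
\]
\end{lemma}

\begin{proof}
The first bound is \eqref{dual}. Without the restriction $t'<t$, the other two follow from \eqref{dual} and \eqref{free}. We use the Christ--Kiselev lemma \cite{CK}: if $a<b$, an integral operator that is bounded between vector-valued spaces $L^a\to L^b$ (or $\ell^a\to\ell^b$) stays bounded when its kernel is restricted to $t'<t$. For the region $t'<\lfloor t\rfloor$, apply the discrete version with $8/7<r\le 8$. For the region $\lfloor t\rfloor\le t'<t$, apply the continuous version on each unit interval with $4/3<4\le 2\alpha$, and sum using $\ell^{8/7}\subset\ell^r\subset\ell^8$.
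\end{proof}

We shall also need to control $F$ on short time intervals by its time differences. Put
\begin{equation}\label{gd}
g_h(t)=\|F\|_{L^{4/3}([t,t+h])},\qquad d_h(t)=\|\delta_hF\|_{L^{4/3}([t,t+h])}.
\end{equation}
The following is a form of Hardy's inequality.

\begin{lemma}\label{hardy}
If $F\in L^{4/3}(J)$ for every compact $J$, then for all $h\in\DD$ and $t\in\R$,
\[
g_h(t)\le h^{3/4}g_1(t)+\sum_{h\le h'<1}(h/h')^{3/4}d_{h'}(t).
\]
\end{lemma}

\begin{proof}
We have $|g_h(t+h)-g_h(t)|\le d_h(t)$ and $g_{2h}(t)^{4/3}=g_h(t)^{4/3}+g_h(t+h)^{4/3}$. Hence
\[
g_h(t)\le\min\{g_h(t),g_h(t+h)\}+d_h(t)\le2^{-3/4}g_{2h}(t)+d_h(t).
\]
Iterating this inequality proves the lemma.
\end{proof}

In the main linear estimate, no spatial regularity is assumed of $F$.

\begin{proposition}\label{inhom}
Let $s_c\le s\le1$, $F\in N^s$ and $v=\D F$. Then
\[
\|v\|_{X^s}+\|v\|_{L^\infty_t\HH^s}+\|v\|_Z\lesssim\|F\|_{N^s}.
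\]
Moreover, $e^{-it\Box}v(t)$ is continuous in $\HH^s$ and converges in $\HH^s$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
If $s=0$ this is Lemma \ref{retarded}, so let $s>0$. Since $\delta_hv=\D\delta_hF$, that lemma gives the bound in $X^s$. Put $b_h=\|\delta_hF\|_{S'}$. Duhamel's formula on $[t,t+h]$ yields
\begin{equation}\label{key}
(e^{ih\Box}-1)v=\D\delta_hF-\rho_h,\qquad\rho_h(t)=\int_t^{t+h}e^{i(t+h-t')\Box}F(t')\,dt'.
\end{equation}
By \eqref{dual}, $\|\rho_h(t)\|_2\lesssim g_h(t)$.

\smallskip
\noindent\emph{The bound in $\HH^s$.} Lemma \ref{hardy} gives
\[
h^{-s/2}\sup_tg_h(t)\lesssim h^{3/4-s/2}\|F\|_{S'}+\sum_{h'\ge h}(h/h')^{3/4-s/2}(h')^{-s/2}b_{h'} .
\]
By Young's inequality, the right side has $\ell^2_h$ norm $O(\|F\|_{N^s})$. Together with \eqref{key}, this shows that
\[
\sum_hh^{-s}\sup_t\|(e^{ih\Box}-1)v(t)\|_2^2\lesssim\|F\|_{N^s}^2 .
\]
Now \eqref{diffnorm} gives the bound in $L^\infty_t\HH^s$. Continuity and convergence hold in $L^2$. They pass to $\HH^s$ by dominated convergence in \eqref{diffnorm}.

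\smallskip
\noindent\emph{The bound in $Z$.} We may assume that $\alpha>2$, since otherwise $Z=S$. Put $p=2\alpha$. Let $E_1$ be the union of the dyadic rectangles with $AB\le1$. For $h\in\DD\setminus\{1\}$, let $E_h$ be the union of those with $AB=1/h$. Lemma \ref{retarded} gives $\|P_{E_1}v\|_Z\lesssim\|F\|_{S'}$.

Let $h<1$. On $E_h$ we have $1\le h|\lambda|<4$, so $|e^{-ih\lambda}-1|\gtrsim1$. Hence $T_h=P_{E_h}(e^{ih\Box}-1)^{-1}$ has a bounded symbol supported in $E_h$. By \eqref{key},
\[
P_{E_h}v=T_h\D\delta_hF-T_h\rho_h .
\]
Lemma \ref{retarded} gives $\|T_h\D\delta_hF\|_Z\lesssim h^{-s_c/2}b_h$. The Sobolev inequality of Lemma \ref{LP} gives
\[
\|T_h\rho_h(t)\|_p\lesssim h^{1/p-1/2}g_h(t)=h^{-s_c/2-1/p}g_h(t).
\]

We now estimate $g_h$ in the norm $\ell^rL^p$ of functions of $t$ alone. The function $d_h^{4/3}$ is the convolution of $\|\delta_hF(t)\|_{4/3}^{4/3}$ with $\one_{[-h,0]}$. By Young's inequality,
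\[
\|d_h\|_{L^p_t([\gamma,\gamma+1])}\le h^{1/p}\|\delta_hF\|_{L^{4/3}([\gamma,\gamma+2])}.
\]
Hence $\|d_h\|_{\ell^rL^p}\lesssim h^{1/p}b_h$. In the same way, $\|g_1\|_{\ell^rL^p}\lesssim\|F\|_{S'}$. Put $\beta=\frac34-\frac1p-\frac{s_c}2=\frac14+\frac1p>0$. Lemma \ref{hardy} now gives
\[
\|P_{E_h}v\|_Z\lesssim h^\beta\|F\|_{S'}+\sum_{h'\ge h}(h/h')^\beta(h')^{-s_c/2}b_{h'} .
\]
The right side has $\ell^2_h$ norm $O(\|F\|_{N^{s_c}})$. We conclude by Lemma \ref{LP} and Minkowski's inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The map $u(t)\mapsto\overline{u(-t)}$ preserves the equation and the spaces of data, so we consider only positive times. For $T\in\DD$, put $I=[0,T]$ and
\[
\|u\|_{Z_T}=\max_{h\in\DD,\ h\ge T}(T/h)^{1/(8\alpha)}\|u\|_{L^{2\alpha}([0,3h])}.
\]
When $\alpha\ge4$ we also allow $T=\infty$, with $I=[0,\infty)$ and $\|u\|_{Z_\infty}=\|u\|_Z$. In all cases $\|u\|_{Z_T}\lesssim\|u\|_Z$. If $u\in Z$, then $\|u\|_{Z_T}\to0$ as $T\to0$, as one sees by separating $h\le\sqrt T$ from $h>\sqrt T$.

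Let $\sigma$ be a translation in time or in space, and let $\Delta u=\sigma u-u$. The real derivative of $\NN$ satisfies $|\NN'(z)|\lesssim|z|^\alpha$ and $|\NN'(z)-\NN'(z')|\lesssim(|z|+|z'|)^{\alpha-1}|z-z'|$. Write $\Delta\NN(u)=\int_0^1\NN'(u+\theta\Delta u)\Delta u\,d\theta$. With $w=u-v$ and $U=|u|+|v|+|\sigma u|+|\sigma v|$, we obtain
\begin{equation}\label{pointwise}
|\Delta(\NN(u)-\NN(v))|\lesssim U^\alpha|\Delta w|+U^{\alpha-1}(|w|+|\sigma w|)|\Delta v| .
\end{equation}
We use this with two forms of H\"older's inequality:
\begin{equation}\label{holder}
\begin{aligned}
\|\,|f_1|^{\alpha-1}f_2f_3\|_{L^{4/3}(J)}&\le\|f_1\|_{L^{2\alpha}(J)}^{\alpha-1}\|f_2\|_{L^{2\alpha}(J)}\|f_3\|_{L^4(J)},\\
\|\,|f_1|^{\alpha-1}f_2f_3\|_{S'}&\le\|f_1\|_Z^{\alpha-1}\|f_2\|_Z\|f_3\|_S\qquad(\alpha\ge4).
\end{aligned}
\end{equation}
The second holds because $r\le4\alpha/3$ for $\alpha\ge4$. This is the only place where the condition $\alpha\ge4$ enters.

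\begin{proposition}\label{nonlinear}
Let $s_c\le s\le1$ and $u,v\in X^s\cap Z$. Put $\eta=\|u\|_{Z_T}+\|v\|_{Z_T}$. Then, uniformly in $T$,
\[
\|\one_I(\NN(u)-\NN(v))\|_{N^s}\lesssim\eta^\alpha\|u-v\|_{X^s}+\eta^{\alpha-1}\|u-v\|_Z\|v\|_{X^s}.
\]
\end{proposition}

\begin{proof}
Put $F=\NN(u)-\NN(v)$ and
\[
Q=\eta^\alpha\|u-v\|_S,\qquad Q_h=\eta^\alpha\|\delta_h(u-v)\|_S+\eta^{\alpha-1}\|u-v\|_Z\|\delta_hv\|_S .
\]
It suffices to show that $\|\one_IF\|_{N^s}^2\lesssim Q^2+\sum_hh^{-s}Q_h^2$. By \eqref{pointwise} and \eqref{holder},
\[
\|\one_IF\|_{S'}\lesssim Q,\qquad\|\one_{I\cap(I-h)}\delta_hF\|_{S'}\lesssim Q_h .
\]
This settles the case $s=0$. For $s>0$, it remains to handle the endpoints of $I$.

Let $g_h$ and $d_h$ be as in \eqref{gd}. Fix $t\in I$ and $h\in\DD$ with $h\le T$, and let $h'\ge h$. If $T<\infty$, then $d_{h'}(t)$ involves $u$ and $v$ only on $[0,3\max(h',T)]$. The definition of $Z_T$ gives
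\[
d_{h'}(t)\lesssim\max(1,h'/T)^{1/8}Q_{h'}\le(h'/h)^{1/8}Q_{h'},\qquad g_1(t)\lesssim h^{-1/8}Q .
\]
If $T=\infty$, these bounds hold without the extra factors. By Lemma \ref{hardy},
\begin{equation}\label{bdry}
\sup_{t\in I}g_h(t)\lesssim h^{5/8}Q+\sum_{h'\ge h}(h/h')^{5/8}Q_{h'}\qquad(h\le T).
\end{equation}
Since $s/2<5/8$, Young's inequality gives $\sum_{h\le T}h^{-s}\sup_Ig_h^2\lesssim Q^2+\sum_hh^{-s}Q_h^2$.

For $h\le T$ we have $\|\delta_h(\one_IF)\|_{S'}\lesssim Q_h+\sup_Ig_h$, and these terms are now controlled. For $h>T$ we have $\|\delta_h(\one_IF)\|_{S'}\lesssim g_T(0)$. These terms contribute $O(T^{-s}g_T(0)^2)$, which is covered by \eqref{bdry} with $h=T$.
\end{proof}

The next lemma gives uniqueness, and it is used again in Section \ref{proofsharp}.

\begin{lemma}\label{stab}
Let $u$ be a solution on $J=[0,t_*]$. Let $w\in C(J;L^2)\cap L^{2\alpha}(J)$ solve $i\partial_tw+\Box w=\NN(w)+e$ with $e\in L^{4/3}(J)$. Then
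\[
\sup_{t\in J}\|u(t)-w(t)\|_2\le C\big(\|u(0)-w(0)\|_2+\|e\|_{L^{4/3}(J)}\big),
\]
where $C$ depends only on $t_*$ and on bounds for the $L^{2\alpha}(J)$ norms of $u$ and $w$.
\end{lemma}

\begin{proof}
Both functions lie in $L^2(J)\cap L^{2\alpha}(J)\subset L^4(J)$. Divide $J$ into intervals $J'=[a,b]$ of length at most $1$ on which both $L^{2\alpha}$ norms are at most a small constant. Their number is bounded in terms of the stated quantities. Proposition \ref{endpoint}, Lemma \ref{retarded} and \eqref{holder} give
\[
\|u-w\|_{L^\infty(J';L^2)}+\|u-w\|_{L^4(J')}\le C\|u(a)-w(a)\|_2+C\|e\|_{L^{4/3}(J')}+\tfrac12\|u-w\|_{L^4(J')}.
\]
Absorb the last term and iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $Y^s=X^s\cap Z$. Suppose that
\begin{equation}\label{small}
\|u_0\|_{\HH^s}\le M,\qquad\|e^{it\Box}u_0\|_{Z_T}\le\eta\le M,\qquad\eta^{\alpha-1}M\le c_0,
\end{equation}
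where $c_0$ is a small constant. Consider the map
\[
\Gamma u=e^{it\Box}u_0-i\D(\one_I\NN(u))\qquad\text{on}\qquad\mathcal B=\{u\in Y^s:\|u-e^{it\Box}u_0\|_{Y^s}\le\eta\}.
\]
By \eqref{free}, every $u\in\mathcal B$ satisfies $\|u\|_{Z_T}\lesssim\eta$ and $\|u\|_{Y^s}\lesssim M$. Propositions \ref{inhom} and \ref{nonlinear} give, for $u,v\in\mathcal B$,
\[
\|\Gamma u-e^{it\Box}u_0\|_{Y^s}\le C\eta^\alpha M\le\eta,\qquad\|\Gamma u-\Gamma v\|_{Y^s}\le C\eta^{\alpha-1}M\|u-v\|_{Y^s}\le\tfrac12\|u-v\|_{Y^s}.
\]
So $\Gamma$ has a fixed point $u$. Since $\one_I\NN(u)\in N^s$, Proposition \ref{inhom} shows that $u\in C(I;\HH^s)$. Thus $u$ is a solution on $I$, and it is unique by Lemma \ref{stab}. If $v_0$ also satisfies \eqref{small}, the same estimates give
\begin{equation}\label{lipschitz}
\|u-v\|_{Y^s}+\|u-v\|_{L^\infty_t\HH^s}\lesssim\|u_0-v_0\|_{\HH^s}.
\end{equation}

\smallskip
\noindent\emph{Part} (i). Given $u_0$, take $M=\|u_0\|_{\HH^s}+1$ and choose $\eta$ accordingly. Then choose $T$ so that $\|e^{it\Box}u_0\|_{Z_T}\le\eta/2$. By \eqref{free}, condition \eqref{small} holds in a neighborhood of $u_0$.

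\smallskip
\noindent\emph{Part} (ii). Apply the construction with $s_c$ in place of $s$, with $T=\infty$, and with $M=\eta=C\epsilon$. Now suppose that $u_0\in\HH^s$. The iterates $u^{(j)}=\Gamma^j(e^{it\Box}u_0)$ lie in $Y^s$ and satisfy
\[
\|u^{(j+1)}\|_{X^s}\le C\|u_0\|_{\HH^s}+C\eta^\alpha\|u^{(j)}\|_{X^s},
\]
with $C$ uniform for $s\in[s_c,1]$. They converge to $u$ in $S$. If $\epsilon$ is small, Fatou's lemma gives $\|u\|_{X^s}\lesssim\|u_0\|_{\HH^s}$. Hence $\|\one_I\NN(u)\|_{N^s}\lesssim\|u_0\|_{\HH^s}$. Proposition \ref{inhom} gives the uniform bound and scattering.

\smallskip
\noindent\emph{Part} (iii). We use spatial differences, as in \cite{CW}. We may assume that $s>0$. Let $u$ and $v$ be the fixed points constructed at the level $s_c$, with $T$ finite or infinite. For $z\in\R^2$, put $\Delta_zf=f(\cdot+z)-f$. By \eqref{pointwise} and \eqref{holder},
\[
\|\one_I\Delta_z(\NN(u)-\NN(v))\|_{S'}\lesssim\eta^\alpha\|\Delta_z(u-v)\|_S+\eta^{\alpha-1}\|u-v\|_Z\|\Delta_zv\|_S .
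\]
We insert this into Lemma \ref{retarded} and absorb the first term, using $\eta^\alpha\le c_0$. Taking $v=0$ gives
\begin{equation}\label{space}
\|\Delta_zu\|_{L^\infty_t L^2}+\|\Delta_zu\|_S+\|\one_I\Delta_z\NN(u)\|_{S'}\lesssim\|\Delta_zu_0\|_2 .
\end{equation}
For general $v$, using \eqref{lipschitz} and \eqref{space}, we then get
\begin{equation}\label{space2}
\|\Delta_z(u-v)\|_{L^\infty_t L^2}\lesssim\|\Delta_z(u_0-v_0)\|_2+\eta^{\alpha-1}\|u_0-v_0\|_{\HH^{s_c}}\|\Delta_zv_0\|_2 .
\end{equation}
For $s<1$ we have $\|f\|_{H^s}^2\sim\|f\|_2^2+\int_{|z|\le1}\|\Delta_zf\|_2^2|z|^{-2-2s}dz$. So \eqref{space} and \eqref{space2} give the $H^s$ bound and the Lipschitz dependence. Continuity and scattering pass from $L^2$ to $H^s$ by dominated convergence. For $s=1$, divide both estimates by $|z|$ and let $z\to0$. This gives the same bounds and shows that $\one_I\nabla\NN(u)\in S'$. Continuity and scattering then follow from \eqref{dual}.
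\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{proofsharp}

\subsection{A small dispersion lemma}
For $A,B>0$, put
\[
\Omega=\{(\xi,n):|\xi+n|\le A,\ |\xi-n|\le B\},\qquad\partial_1=A^{-1}(\partial_x+\partial_y),\qquad\partial_2=B^{-1}(\partial_x-\partial_y).
\]
Then $\Box=AB\,\partial_1\partial_2$ and $|\Omega|\sim\min(A,B)(1+\max(A,B))$. Define
\[
[f]_0=|\Omega|^{1/2}\|f\|_2,\qquad[f]_2=\sum_{i+j\le2}[\partial_1^i\partial_2^jf]_0 .
\]
Uniformly in $A$ and $B$, we have
\begin{equation}\label{moser}
\|f\|_\infty\lesssim[f]_0^{1/2}[f]_2^{1/2},\qquad[\NN(f)]_2\lesssim\|f\|_\infty^\alpha[f]_2 .
\end{equation}
To prove the first inequality, let $\theta\geq1$ and replace $(A,B)$ by $(\theta A,\theta B)$. The new rectangle has measure $O(\theta^2|\Omega|)$. By the Cauchy--Schwarz inequality, the $L^1$ norm of $\widehat f$ is $O(\theta[f]_0)$ inside it and $O(\theta^{-1}[f]_2)$ outside it. Now optimize in $\theta$. The second inequality follows from the chain rule and from $\|\partial_jf\|_4^2\lesssim\|f\|_\infty\|\partial_j^2f\|_2$, which is an integration by parts.

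\begin{lemma}\label{ode}
Given $K,C_0\ge1$, there are $\nu_0,C_1>0$, independent of $A$ and $B$, with the following property. Let $[\phi]_2\le C_0$ and $\kappa>0$, and suppose that $\nu:=AB\kappa^{-\alpha}\le\nu_0$. Then the solution with datum $\kappa\phi$ exists in $H^2$ up to the time $t_*=K\nu/(AB)$, and
\[
[\kappa^{-1}u(t_*)-V]_0\le C_1\nu,\qquad\text{where }V=\phi\,e^{\mp iK|\phi|^\alpha}.
\]
\end{lemma}

\begin{proof}
The function $U(t)=\kappa^{-1}u(\kappa^{-\alpha}t)$ solves $i\partial_tU+\nu\partial_1\partial_2U=\NN(U)$. As $\NN$ is locally Lipschitz on $H^2$, it exists as long as $[U]_2$ stays bounded. The function $U_0(t)=\phi e^{\mp it|\phi|^\alpha}$ solves the same equation with $\nu=0$.

Consider times $t\le K$ up to which $\|U\|_\infty\le\|\phi\|_\infty+1$. By \eqref{moser} and Gronwall's inequality, $[U]_2+[U_0]_2\le C(K,C_0)$. Apply Gronwall's inequality again to
\[
i\partial_t(U-U_0)=\NN(U)-\NN(U_0)-\nu\partial_1\partial_2U
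\]
to get $[U-U_0]_0\le C_1\nu$. By \eqref{moser}, $\|U-U_0\|_\infty\le C(K,C_0)\nu^{1/2}\le1/2$ if $\nu_0$ is small. By continuity, these bounds hold on all of $[0,K]$.
\end{proof}

We also use the following observation. Let $P$ be a Fourier multiplier with real symbol, and suppose that $[V]_0\lesssim1$, $[PV]_0\gtrsim\Lambda$ and $[P^2V]_0\lesssim\Lambda^2$. Since
\[
[PV]_0^2\le c^2\Lambda^2[V]_0^2+[\one_{|P|\ge c\Lambda}V]_0\,[P^2V]_0,
\]
there is $c>0$, depending only on the implicit constants, such that
\begin{equation}\label{PZ}
[\one_{|P|\ge c\Lambda}V]_0\ge c .
\end{equation}
Finally, let $\Phi(z)=\exp(-1/(1-|z|^2))$ for $z\in\R^2$ with $|z|<1$, and $\Phi(z)=0$ otherwise. Then $\Phi^\alpha$ is smooth.

\subsection{Proof of part (i)}
Take $A=B=N\ge1$, so that $|\Omega|\sim N^2$. Let $\phi=\Phi(Nx,Ny)$ and $P=N^{-2}\Box$. For large $K$ we have
\[
[V]_0\lesssim1,\qquad[PV]_0\gtrsim K^2,\qquad[P^2V]_0\lesssim K^4,
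\]
because $(\partial_x\Phi^\alpha)^2-(\partial_y\Phi^\alpha)^2$ does not vanish identically. Put $\kappa=\vartheta N^{1-s}$. Since $s<s_c$, we have $\nu=\vartheta^{-\alpha}N^{2-\alpha(1-s)}\to0$ and $t_*\to0$ as $N\to\infty$. For large $N$, Lemma \ref{ode} and \eqref{PZ} give
\[
\|u_0\|_{H^s}\lesssim\vartheta,\qquad\|u(t_*)\|_{\HH^s}\gtrsim\kappa N^{-1}(KN)^s=\vartheta K^s .
\]
Choose $\vartheta$ small, then $K$ large, then $N$ large.\qed

\subsection{Proof of part (ii)}
Let $N\ge K$ be an integer and take $A=B=1/N$, so that $|\Omega|\sim1/N$. Let $\phi=\Phi(x/N,0)$ and $\kappa=\vartheta N^{-1/2}$. Since $\alpha<4$, we have $\nu=\vartheta^{-\alpha}N^{\alpha/2-2}\to0$ as $N\to\infty$. By uniqueness, the solution $u$ of Lemma \ref{ode} does not depend on $y$. Its Galilean transform
\[
\widetilde u(t,x,y)=e^{iN(x+y)}u(t,x-2Nt)
\]
also solves the equation, and
\[
\|\widetilde u(t)\|_{\HH^s}=\|\jb P^{s/2}u(t)\|_2,\qquad P=-2iN\partial_x-\partial_x^2 .
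\]
For large $K$ we have $[\phi]_0+[P\phi]_0\lesssim1$, $[PV]_0\gtrsim K$ and $[P^2V]_0\lesssim K^2$. For large $N$, Lemma \ref{ode} and \eqref{PZ} give
\[
\|\widetilde u(0)\|_{\HH^s}\lesssim\vartheta,\qquad\|\widetilde u(t_*)\|_{\HH^s}\gtrsim\vartheta K^{s/2}.
\]
This proves the first assertion.

Now let $s\ge s_c$. For $M\in\mathbb N$, let $\mathcal F_M$ be the set of data whose solutions exist on $[0,\infty)$ and satisfy
\[
\|u(t)\|_{\HH^s}+\|u\|_{L^{2\alpha}([t,t+1])}\le M\qquad\text{for all }t\ge0 .
\]
Suppose that $u$ scatters, with $e^{-it\Box}u(t)\to u_+$ as $t\to+\infty$. Then $u$ is bounded in $\HH^s$. Since $e^{it\Box}u_+\in Z$, the free evolution of $u(t)$ tends to $0$ in $Z_1$ as $t\to+\infty$. So for large $t$ the datum $u(t)$ satisfies \eqref{small} with $T=1$ and with fixed parameters. By uniqueness, $\|u\|_{L^{2\alpha}([t,t+1])}$ is bounded. Thus $u(0)$ lies in some $\mathcal F_M$, and it suffices to show that each $\mathcal F_M$ is nowhere dense.

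Suppose instead that $\mathcal F_M$ is dense in a ball of radius $\rho$. We may assume that its center is $w(0)\in\mathcal F_M$, with solution $w$. By the first assertion, there is a solution $v$ on some $[0,t_*]$ with $\|v(0)\|_{\HH^s}<\rho$ and $\|v(t_*)\|_{\HH^s}>M$. Put $w_j(t,x,y)=w(t,x+j,y)$. The set $\mathcal F_M$ is translation invariant. Hence there are solutions $u_j$ with data in $\mathcal F_M$ such that $\|u_j(0)-w_j(0)-v(0)\|_2\to0$.

The function $w_j+v$ solves the equation with an error $e_j$ that satisfies
\[
|e_j|\lesssim|w_j|^\alpha|v|+|w_j||v|^\alpha .
\]
On $[0,t_*]\times\M$ we have $|w|^\alpha,|v|^\alpha\in L^2$ and $w,v\in L^4$. Approximating by compactly supported functions, we see that $e_j\to0$ in $L^{4/3}([0,t_*])$. By Lemma \ref{stab}, $u_j(t_*)-w_j(t_*)\to v(t_*)$ in $L^2$. As $w_j(t_*)$ tends weakly to zero, $u_j(t_*)$ tends weakly to $v(t_*)$. This gives $\|v(t_*)\|_{\HH^s}\le M$, a contradiction.\qed

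\subsection{Proof of part (iii)}
If $W(a,b)\gtrsim\jb{ab}^{s_c/2}$, then small data in $H_W$ satisfy \eqref{small} with $s=s_c$ and $T=1$. Their solutions are bounded in $L^{2\alpha}([0,1])$, so Lemma \ref{stab} gives \eqref{lip}.

Otherwise, there is a sequence of pairs $(A,B)$ along which $W(A,B)\jb{AB}^{-s_c/2}\to0$. Since $W\ge1$, we have $AB\to\infty$, and so $|\Omega|\sim AB$. Define $\phi$ by $\widehat\phi=|\Omega|^{-1}\one_\Omega$. Then $[\phi]_0\sim1$, $[\phi]_2\lesssim1$ and $\|\phi\|_\infty\lesssim1$. On the set $\{|x+y|\le1/A,\ |x-y|\le1/B\}$ we have $|x\xi+yn|\le1$ for all $(\xi,n)\in\Omega$, and therefore $|\phi|\gtrsim1$. This set has area $2/(AB)$. It projects injectively to $\M$, because $\max(A,B)\ge1$. Hence $[\,|\phi|^{\alpha+1}]_0\gtrsim1$.

For $0\le\vartheta\le1$, let $u^\vartheta$ and $V^\vartheta$ be given by Lemma \ref{ode} with $(1+\vartheta)\phi$ in place of $\phi$. Taylor's formula gives
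\[
V^\vartheta-V^0=\vartheta(1\mp i\alpha K|\phi|^\alpha)V^0+O_K(\vartheta^2|\phi|).
\]
So $[V^\vartheta-V^0]_0\gtrsim K\vartheta$ if $\vartheta>0$ is small in terms of $K$. Next fix $\nu$ small in terms of $K$ and $\vartheta$, and take $\kappa=(AB/\nu)^{1/\alpha}$. Lemma \ref{ode} gives
\[
\|u^\vartheta(t_*)-u^0(t_*)\|_2\ge cK\|u^\vartheta(0)-u^0(0)\|_2,
\]
with $c>0$ independent of all the parameters. Along our sequence, $t_*=K\nu/(AB)\to0$. Since $W$ is monotone, the $H_W$ norms of both data are at most
\[
C\kappa|\Omega|^{-1/2}W(A,B)\sim\nu^{-1/\alpha}(AB)^{-s_c/2}W(A,B)\to0 .
\]
As $K$ is arbitrary, \eqref{lip} fails for every choice of $\epsilon$, $T$ and $L$.\qed

\end{document}
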